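\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}

\title{Quantization of higher Berry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berry curvature of a family of ground states of a finite quantum system has quantized periods, since it is the curvature of a line bundle. For an infinite spin system on $\Z^d$ its place is taken by a real cohomology class of degree $d+2$, the higher Berry class.

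Kapustin and Spodyneiko predicted that for short-range entangled states this class has integral periods over spheres. For $d=1$ its quantization was proved by Artymowicz, Kapustin and Sopenko.

Here we prove the prediction in all dimensions, and for arbitrary gapped states. For invertible states we obtain integral periods over all stably parallelizable manifolds, so that the class is integral up to a denominator depending only on $d$. The quantization of higher dimensional and non-abelian Hall conductances follows.
\end{abstract}

\tableofcontents
\parskip1ex

\section{Families of states}

\subsection{Spin systems and chains}

In this subsection we set up the algebraic framework. It is due to Kapustin and Sopenko \cite{ks22}.

A spin system on $\Lambda:=\Z^d$ is a collection of finite dimensional Hilbert spaces $V_j$, $j\in\Lambda$. Its observables form the $C^*$-algebra $\cA:=\bigotimes_j\mathrm{End}(V_j)$. For $S\subset\Lambda$ let $E_S$ be the trace preserving conditional expectation onto the algebra of $S$. If $\Lambda(j,r)$ denotes the cube of radius $r$ around $j$, then we set
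$$\|a\|_{j,p}:=\|a\|+\sup_{r\ge0}\,(1+r)^p\|a-E_{\Lambda(j,r)}a\|\ ,\qquad p\in\mathbb N\ .$$
An element $a\in\cA$ is called almost local if all these norms are finite.

Let $U\subset\Lambda$. A $q$-chain localized at $U$ is a collection $a=(a_{j_0\dots j_q})$ of traceless skew-adjoint elements, antisymmetric in the indices, such that
$$\sup_{j_0,\dots,j_q}\,(1+\mathrm{dist}(j_0,U))^p\,\|a_{j_0\dots j_q}\|_{j_0,p}<\infty\qquad\mbox{for all }p\ .$$
These chains form a Fr\'echet space $C_q(U)$. For $q\ge1$ we set $(\partial a)_{j_1\dots j_q}:=\sum_{j}a_{jj_1\dots j_q}$. For $q=0$ we let $\partial a:=\sum_j[a_j,\,\cdot\,]$, a derivation of the algebra of almost local elements. The space $\fD(U):=\partial C_0(U)$ carries the quotient topology. Then
$$\fn(U):=\fD(U)\oplus\bigoplus_{q\ge0}C_q(U)$$
is a differential graded Lie algebra, with $\fD(U)$ in degree $0$ and $C_q(U)$ in degree $q+1$. Derivations act on chains entrywise. The bracket of two chains is the sum over all shuffles, with signs, of the commutators of their entries. We omit $U$ if $U=\Lambda$. Every $\fn(U)$ is an ideal of $\fn$.

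\subsection{Gapped states}

A derivation $D$ preserves a state $\omega$ if $\omega\circ D=0$. An element $a$ preserves $\omega$ if $\ad(a)$ does, and a chain preserves $\omega$ if all its entries do. This defines a subalgebra $\fn^\omega(U)\subset\fn(U)$.

\begin{ddd}
A pure state $\omega$ is gapped if it is invariant under the group $e^{tH}$ generated by some $H\in\fD$, and the corresponding Hamiltonian in the GNS representation is nonnegative and has $0$ as a simple isolated eigenvalue, with the cyclic vector as eigenvector.
\end{ddd}

Pure product states are gapped, and so are tensor products of two gapped states. All product states below are pure.

\begin{ddd}
A family over a manifold $X$ is a collection $\psi=(\psi_x)_{x\in X}$ of gapped states for which there is a smooth form $G\in\Omega^1(X,\fD)$ such that $\psi(a)$ is smooth and
$$d\psi(a)=\psi(G(a))$$
for all almost local $a$. We call $G$ a connection of $\psi$. The family is localized at $U$ if it has a connection in $\Omega^1(X,\fD(U))$.
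\end{ddd}

In the basic example $\psi_x$ is the ground state of a gapped Hamiltonian depending on $x$, and $G$ is the generator of the quasi-adiabatic evolution. Connections can be glued by partitions of unity, so being a family is a local condition. If $\psi$ is constant near a closed subset of $X$, then we can take $G=0$ near that subset.

Two states are in the same phase if they are members of one family over $\R$.

\begin{ddd}
A gapped state $\psi$ is invertible if there is a pure state $\psi'$ of a second spin system on $\Lambda$ such that $\psi\otimes\psi'$ is in the phase of a product state.
\end{ddd}

\subsection{The higher Berry class}

For $0\le e\le d$ we consider the sublattice $P_e:=\{x_{e+1}=\dots=x_d=0\}$ of $\Lambda$. If $e\ge1$, it has the halves $P_e^\pm:=P_e\cap\{\pm x_e\ge0\}$. We define partitions $(A^e_0,\dots,A^e_e)$ of $\Lambda$ into cones by
$$A^0_0:=\Lambda\ ,\qquad A^e_0:=\{x_e<0\}\ ,\qquad A^e_k:=\{x_e\ge0\}\cap A^{e-1}_{k-1}\quad(1\le k\le e)\ ,$$
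and we set
$$\tau_e(j_0,\dots,j_e):=\det\big(1_{A^e_k}(j_l)\big)_{0\le k,l\le e}\ .$$
A scalar $q$-chain $c$ is paired with an antisymmetric function $\phi$ on $\Lambda^{q+1}$ by
$$\langle c,\phi\rangle:=\frac1{(q+1)!}\sum c_{j_0\dots j_q}\,\phi(j_0,\dots,j_q)\ .$$
Thus $\langle c,\tau_e\rangle$ is the sum of the entries of $c$ over $A^e_0\times\dots\times A^e_e$.

Let $\psi$ be a family over $X$ localized at $P_e$. On forms with values in $\fn$ we use the Koszul sign rule. By a solution of the descent equation for $\psi$ we mean a sum $g=g_1+g_2+\dots$ such that $g_1\in\Omega^1(X,\fD(P_e))$ is a connection of $\psi$, the forms $g_k\in\Omega^k(X,C_{k-2}(P_e))$, $k\ge2$, preserve $\psi$ pointwise, and
\begin{equation}\label{mc}
(d+\partial)g+\frac12[g,g]=0\ .
\end{equation}
We write $\psi(g_k)$ for the scalar chain of expectation values.

\begin{lem}\label{class}
Solutions exist. For a given connection $g_1$ there is one which is supported in the support of $g_1$. The form $\langle\psi(g_{e+2}),\tau_e\rangle$ is closed, and the class
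$$B_e(\psi):=\Big[\frac1{2\pi i}\langle\psi(g_{e+2}),\tau_e\rangle\Big]\in H^{e+2}(X,\R)$$
does not depend on the solution.
\end{lem}

The proof is given in Subsection \ref{solutions}. For $e=d$ the lemma is a result of \cite{ks22}, and $B_d(\psi)$ is, up to sign conventions, the higher Berry class defined there. It is compatible with pull-back. It does not change if $\psi$ is tensored with a constant state, since the same solution can be used.

\subsection{Quantization}

The class $B_0$ is the Chern class of a line bundle. The higher classes were proposed by Kitaev \cite{kitaev19} and constructed by Kapustin and Spodyneiko \cite{ksp20}. The latter authors argued on physical grounds, by an induction on the dimension, that for short-range entangled states the periods over spheres are integers. Artymowicz, Kapustin and Sopenko \cite{aks24} proved that $B_1$ is integral for invertible states. They also proved the quantization of the Thouless pump, a class of degree two, for $U(1)$-invariant invertible states in $d=2$. Kubota \cite{kubota25} has organized invertible states into an $\Omega$-spectrum. To our knowledge the quantization of $B_d$ has remained open for every $d\ge2$.

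Let $N_d:=\prod_{k=1}^d|\pi_k^s|$, where $\pi_k^s$ denotes the $k$-th stable homotopy group of spheres. Our main result is the following.

\begin{theorem}\label{main}
Let $\psi$ be a family of gapped states of a spin system on $\Z^d$ over a manifold $X$.
\begin{enumerate}
\item For every smooth map $f:S^{d+2}\to X$ we have $\int_{S^{d+2}}f^*B_d(\psi)\in\Z$.
\item If the states $\psi_x$ are invertible, then $\int_Yf^*B_d(\psi)\in\Z$ for every smooth map $f:Y\to X$ from a closed, oriented, stably parallelizable manifold of dimension $d+2$. Moreover, all periods of $N_dB_d(\psi)$ are integers.
\end{enumerate}
\end{theorem}

The second assertion applies in particular to tori and to products of spheres. For $d=2$ it gives an integer for every closed connected spin four-manifold $Y$, because $Y\#(-Y)$ is stably parallelizable and maps to $Y$ with degree one. We do not determine the optimal denominator. In particular, we do not decide whether $B_2$ can have a non-integral period on an invertible family over $\C P^2$.

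The proof uses two operations. Both go back to Kitaev \cite{kitaev13}, and their effect on the higher Berry curvature was discussed from the physical point of view in \cite{ksp20} and \cite{wen23}. The first one is a transgression. It turns a loop of states into a state which lives on a hyperplane. We write $S^1=\R/\Z$.

\begin{prop}\label{trans}
Let $e\ge1$, and let $\psi$ be a family over $S^1\times Y$ which is localized at $P_e$ and equal to a fixed state near $\{0\}\times Y$. Then there is a family $T\psi$ over $Y$, localized at $P_{e-1}$, such that
$$B_{e-1}(T\psi)=\pm\int_{S^1}B_e(\psi)\ .$$
\end{prop}

We construct $T\psi$ in Subsection \ref{cut} and prove the formula in Subsection \ref{formula}. Iterated transgression ends with a line bundle, and this gives the first part of the theorem.

The second operation raises the dimension. It is here that invertibility enters.

\begin{prop}\label{pump}
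Let $X$ be a closed manifold and $Z\subset X$ a closed subset. Let $\psi$ be a family over $X$ in the phase of a product state $\omega$ on $\Z^d$, with $\psi=\omega$ near $Z$. Then there is a family $\Sigma\psi$ over $S^1\times X$ in the phase of a product state $\tilde\omega$ on $\Z^{d+1}$, equal to $\tilde\omega$ near $(\{0\}\times X)\cup(S^1\times Z)$, such that
$$\int_{S^1}B_{d+1}(\Sigma\psi)=\pm B_d(\psi)\ .$$
\end{prop}

This is shown in Subsection \ref{pumpproof}. Combined with the Pontryagin--Thom construction it reduces the second part of the theorem to the first.

\section{The descent equation}

\subsection{Locality}

Here we collect the analytic input. In the estimates below $C$ and $p'$ depend on $p$, but not on the sites $j,k$. Approximating $a$ and $b$ by elements of disjoint cubes around $j$ and $k$, and using
$$\|a\|_{k,p}\le C(1+|j-k|)^p\|a\|_{j,p}\ ,\qquad\|a\|^2_{j,p}\le C\|a\|\,\|a\|_{j,2p}\ ,$$
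we obtain
\begin{equation}\label{comm}
\|[a,b]\|_{j,p}\le C(1+|j-k|)^{-p}\|a\|_{j,p'}\|b\|_{k,p'}\ .
\end{equation}
A traceless element is annihilated by $E_SE_{S'}$ if $S\cap S'=\emptyset$. Hence the entries of a chain decay in all the norms faster than any power of the diameter of $\{j_0,\dots,j_q\}$.

We call a linear map $L$ on almost local elements local if it satisfies estimates $\|La\|_{j,p}\le C\|a\|_{j,p'}$. By (\ref{comm}) the elements of $\fD$ are local. We use the Lieb--Robinson bounds in the following form.

\begin{fact}\label{lr}
A smooth path $D_t\in\fD$ generates a unique flow of automorphisms $\alpha_t$ with $\alpha_0=\id$ and $\partial_t\alpha_t=\alpha_t\circ D_t$. The maps $\alpha_t^{\pm1}$ are local. They depend smoothly on $t$, and on any parameters on which $D$ depends smoothly. If $D$ is constant, then
$$\|\alpha_t(a)\|_{j,p}\le C(1+|t|)^{p'}\|a\|_{j,p'}\ .$$
\end{fact}

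We refer to \cite{ks22}. The last estimate also follows from the bound of \cite{mkn17}, with the interaction truncated at range $\sqrt r$ when the distance is $r$.

Flows act on every $\fn(U)$, on derivations by $\alpha(D):=\alpha D\alpha^{-1}$. They carry gapped states to gapped states. If $D$ depends on $y\in Y$, and if $\beta$ is the flow of a second path $D'$, then differentiation gives, for $W\in\fD$,
\begin{eqnarray}
d_Y\alpha_t\circ\alpha_t^{-1}&=&\int_0^t\alpha_u(d_YD_u)\,du\ ,\label{duh1}\\
\alpha_t(W)-\beta_t(W)&=&\int_0^t\alpha_u\big([D_u-D'_u,\beta_u^{-1}\beta_t(W)]\big)\,du\ .\label{duh2}
\end{eqnarray}

If $\partial_t\psi_t=\psi_t\circ D_t$, then $\psi_t\circ\alpha_t^{-1}$ is constant, so that $\psi_t=\psi_0\circ\alpha_t$. Using radial paths we see that every family is locally of the form $\omega\circ\alpha_x$ for a smooth family of flows $\alpha_x$.

A smooth family of flows acts by the gauge transformation
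\begin{equation}\label{gauge}
(\psi,g)\mapsto\big(\psi\circ\alpha^{-1},\ \alpha(g)-d\alpha\circ\alpha^{-1}\big)\ .
\end{equation}
This conjugates the operator $d+\partial+[g,\,\cdot\,]$ by $\alpha$. It therefore maps connections to connections and respects (\ref{mc}). The expectation values of the $g_k$, $k\ge2$, are unchanged.

\subsection{A contracting homotopy}

The exactness of $\fn^\omega$ is the local Noether theorem of \cite{ks22}. Its proof rests on an averaging argument of Hastings \cite{hastings06} and Kitaev \cite{kitaev06}. We need a single contraction which respects all the ideals $\fn(U)$, and so we include the construction.

\begin{lem}\label{contr}
For a gapped state $\omega$ there is a linear map $s:\fn^\omega\to\fn^\omega$ of degree one with $\partial s+s\partial=\id$, which restricts to a continuous map of $\fn^\omega(U)$ for every $U$.
\end{lem}

\proof
We order $\Lambda$ lexicographically and define
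$$\lambda_j(D):=E_{\{k\le j\}}\int_{U(V_j)}D(u)u^*\,du\ .$$
For a traceless almost local element $a$ we have $\lambda_j(\ad(a))=(E_{\{k\le j\}}-E_{\{k<j\}})a$. From (\ref{comm}), and by telescoping, we get
\begin{equation}\label{lam}
\|\lambda_j(\ad(a))\|_{j,p}\le C(1+|j-k|)^{-p}\|a\|_{k,p'}\ ,\qquad\sum_j\lambda_j(\ad(a))=a\ .
\end{equation}
It follows that $\lambda:\fD(U)\to C_0(U)$ is continuous and that $\partial\lambda=\id$.

We now modify $\lambda$ so that it respects $\omega$. Let $\theta_t:=e^{tH}$ be as in the definition of a gapped state. We choose a real Schwartz function $w$ of integral one whose Fourier transform is supported in $(-\Delta,\Delta)$, where $\Delta$ is the gap. By Fact \ref{lr} the maps
$$J(a):=\int w(t)\theta_t(a)\,dt\ ,\qquad I(a):=\int w(t)\int_0^t\theta_u(a)\,du\,dt$$
are local. By the spectral theorem the cyclic vector is an eigenvector of $J(a)$. Hence $J(a)$ preserves $\omega$ for every skew-adjoint $a$. In particular, the chain $h:=J\lambda(H)$ preserves $\omega$, and $\partial h=H$. For $D\in\fD^\omega$ we set
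$$\lambda^\omega_j(D):=J(\lambda_j(D))+I(D(h_j))\ .$$
Both terms preserve $\omega$. Since $\partial_t\theta_t(D)=\theta_t([H,D])=-\partial\,\theta_t(D(h))$, we have $\partial\lambda^\omega(D)=D$. For elements $a$ which preserve $\omega$, both assertions of (\ref{lam}) remain true for $\lambda^\omega$. The first follows from (\ref{comm}) and the locality of $J$ and $I$. The second holds because a traceless element is determined by its inner derivation.

We define $s:=\lambda^\omega$ on $\fD^\omega$, and on chains
$$(sa)_{j_0\dots j_{q+1}}:=\sum_k(-1)^k\lambda^\omega_{j_k}\big(\ad(a_{j_0\dots\hat j_k\dots j_{q+1}})\big)\ .$$
By (\ref{lam}) this is continuous on each $\fn^\omega(U)$. If we sum over $j_0$, then the term $k=0$ gives $a$, and the other terms give $-s\partial a$.
\hB

For chains, and by means of $\lambda$ also for derivations, we have
\begin{equation}\label{cap}
\fn(P_e^+)\cap\fn(P_e^-)=\fn(P_{e-1})\ ,
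\end{equation}
including the topologies.

\subsection{Solutions}\label{solutions}

In this subsection we prove Lemma \ref{class}. Locally we can write $\psi=\omega\circ\alpha$ and conjugate the homotopy of Lemma \ref{contr} by $\alpha$. A partition of unity then gives a $C^\infty(X)$-linear contraction $s$ on the $\fn(P_e)$-valued forms which preserve $\psi$.

The component of (\ref{mc}) of form degree $k\ge2$ reads
$$\partial g_k+R_k(g)=0\ ,\qquad R_k(g):=dg_{k-1}+\frac12\sum_{l+m=k}[g_l,g_m]\ .$$
Assume that $g_1,\dots,g_{k-1}$ have been found. The part of form degree $k$ of the Bianchi identity says that $\partial R_k(g)=0$.

Furthermore, $R_k(g)$ preserves $\psi$. Indeed, $\nabla:=d+g_1$ satisfies $d\psi(a)=\psi(\nabla a)$. Therefore $R_2(g)=\nabla^2$ preserves $\psi$. Differentiating the identity $\psi([a,b])=0$ we see that $\nabla a$ preserves $\psi$ if $a$ does. This settles the case $k\ge3$. Thus we can set $g_k:=-sR_k(g)$, and this solution has the required support.

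Brackets with $g_l$, $l\ge2$, have vanishing expectation values. Hence every solution satisfies the linear equations
\begin{equation}\label{lin}
d\psi(g_k)+\partial\psi(g_{k+1})=0\ ,\qquad k\ge2\ .
\end{equation}
If $\tau_e(j_0,\dots,j_e)\ne0$, then each of the coordinates $x_1,\dots,x_e$ takes both a negative and a nonnegative value on $\{j_0,\dots,j_e\}$. So the pairing of $\tau_e$ with chains localized at $P_e$ converges absolutely. The adjoint of $\partial$ is the coboundary $\delta$, where $\delta\phi(j_0,\dots,j_{q+1}):=\sum_k(-1)^k\phi(j_0,\dots,\hat j_k,\dots,j_{q+1})$. It acts on a determinant by inserting a first row of ones. Thus $\delta\tau_e=0$, and (\ref{lin}) shows that $\langle\psi(g_{e+2}),\tau_e\rangle$ is closed.

Finally, let $g$ and $g'$ be two solutions. On $\R\times X$ we form $\tilde g:=(1-\rho)g+\rho g'$, where the smooth function $\rho(t)$ is $0$ for $t\le0$ and $1$ for $t\ge1$. Then $\hat g_1:=\tilde g_1$ and
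$$\hat g_k:=\tilde g_k-s\big(\partial\tilde g_k+R_k(\hat g)\big)$$
define a solution for the pull-back of $\psi$. It equals $g$ for $t<0$ and $g'$ for $t>1$. Therefore $g$ and $g'$ give the same class.
\hB

\section{Transgression}

\subsection{Cutting a loop}\label{cut}

Let $\psi$ be as in Proposition \ref{trans}. We view it as a family over $[0,1]\times Y$ which equals a fixed state $\omega$ near $t=0$ and $t=1$. We choose smooth maps $D^\pm:[0,1]\times Y\to\fD(P_e^\pm)$, vanishing near $t=0,1$, such that $D:=D^++D^-$ satisfies
$$\partial_t\psi=\psi\circ D\ .$$
For instance, we can take for $D$ the $dt$-component of a connection which vanishes near $t=0,1$, and split the chain $\lambda(D)$ according to the sign of $x_e$. Let $\alpha_{t,y}$ and $\beta_{t,y}$ be the flows of $D$ and $D^+$. Then $\psi=\omega\circ\alpha$. We define
$$(T\psi)_y:=\omega\circ\beta_{1,y}\ .$$
We will prove Proposition \ref{trans} for every such choice of $D^\pm$.

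\subsection{Transgression of the Berry class}\label{formula}

We complete $D\,dt$ to a connection in $\fD(P_e)$ which vanishes near $t=0,1$, and then to a solution $g$ with the same property. Let $a$ be the gauge transform (\ref{gauge}) of $g$ by $\alpha$. It is a solution for the constant family $\omega$, and by (\ref{duh1}) it is localized at $P_e$. So all its components, including $a_1$, have values in $\fn^\omega(P_e)$. It vanishes near $t=0$, and on $\{1\}\times Y$ we have
\begin{equation}\label{end}
a_1=-d\alpha_1\circ\alpha_1^{-1}\ ,\qquad a_k=0\quad(k\ge2)\ .
\end{equation}
In this subsection $\equiv$ denotes congruence modulo smooth forms with values in the ideal $\fn(P_e^-)$.

\begin{lem}\label{half}
There is a solution $b$ of (\ref{mc}) on $[0,1]\times Y$ with values in $\fn^\omega(P_e^+)$ which vanishes near $t=0$ and satisfies $b\equiv a$.
\end{lem}

\proof
For a chain $c$ let $\chi c$ be obtained by deleting all entries which have an index in $\{x_e<0\}$. On $\fD^\omega$ we use $\partial\chi s$ instead, and denote this map by $\chi$ as well. Then $\chi$ maps $\fn^\omega(P_e)$ to $\fn^\omega(P_e^+)$, and $\chi c\equiv c$. We set $b_1:=\chi a_1$ and
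$$b_k:=\chi a_k-s(z_k)\ ,\qquad z_k:=\partial\chi a_k+R_k(b)\ .$$
By induction and the Bianchi identity, $z_k$ is a $\partial$-cycle with values in $\fn^\omega(P_e^+)$. Hence $\partial b_k+R_k(b)=0$. Moreover, $z_k\equiv\partial a_k+R_k(a)=0$. Since $s$ respects $\fn^\omega(P_e^-)$, we get $b_k\equiv a_k$.
\hB

We first restrict $b$ to $\{1\}\times Y$. By (\ref{cap}) and (\ref{end}) the forms $b_k$, $k\ge2$, are localized at $P_{e-1}$ there. By (\ref{duh1}) and (\ref{duh2}) the form $d\beta_1\circ\beta_1^{-1}$ is localized at $P_e^+$ and congruent to $d\alpha_1\circ\alpha_1^{-1}$. Consequently $b_1+d\beta_1\circ\beta_1^{-1}$ is localized at $P_{e-1}$, too.

The gauge transform of $(\omega,b|_{t=1})$ by $\beta_1^{-1}$ is
$$\Big(T\psi,\ \beta_1^{-1}\big(b|_{t=1}+d\beta_1\circ\beta_1^{-1}\big)\Big)\ .$$
We conclude that $T\psi$ is a family localized at $P_{e-1}$, and that
\begin{equation}\label{btpsi}
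2\pi i\,B_{e-1}(T\psi)=\big[\langle\omega(b_{e+1}),\tau_{e-1}\rangle|_{t=1}\big]\ .
\end{equation}

Next we use two primitives of $\tau_e$, namely
$$\sigma^-(j_1,\dots,j_e):=\det\big(1_{A^e_k}(j_l)\big)_{1\le k,l\le e}\ ,\qquad\sigma^+:=\sigma^--\tau_{e-1}\ .$$
They satisfy $\delta\sigma^\pm=\tau_e$. The function $\sigma^-$ equals $\tau_{e-1}$ if all its arguments lie in $\{x_e\ge0\}$, and it vanishes otherwise. Hence $\sigma^+$ vanishes unless some argument lies in $\{x_e<0\}$. It follows that $\sigma^\pm$ has an absolutely convergent pairing with chains localized at $P_e^\pm$. So we can define the $(e+1)$-form
$$\mu:=\langle\omega(a_{e+1}-b_{e+1}),\sigma^-\rangle+\langle\omega(b_{e+1}),\sigma^+\rangle$$
on $[0,1]\times Y$. We apply (\ref{lin}) with $k=e+1\ge2$ to both $a$ and $b$ and obtain
$$d\mu=\pm\big(\langle\omega(a_{e+2}-b_{e+2}),\tau_e\rangle+\langle\omega(b_{e+2}),\tau_e\rangle\big)=\pm\langle\psi(g_{e+2}),\tau_e\rangle\ .$$
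The form $\mu$ vanishes at $t=0$. At $t=1$ it equals $-\langle\omega(b_{e+1}),\tau_{e-1}\rangle$ by (\ref{end}). Integration over $[0,1]$ and comparison with (\ref{btpsi}) finish the proof of Proposition \ref{trans}.
\hB

\subsection{Periods. Spherical case}

\begin{lem}\label{line}
If $\psi$ is a family over a connected manifold and is localized at $P_0=\{0\}$, then $B_0(\psi)$ is the real first Chern class of a line bundle.
\end{lem}

\proof
Let $g$ be a solution. Then $g_1=\ad(\gamma)$ for the smooth one-form $\gamma:=\sum_j\lambda_j(g_1)$, whose values are traceless skew-adjoint elements of $\cA$. The equation $\partial g_2+R_2(g)=0$ gives $\sum_j(g_2)_j=-(d\gamma+\gamma\wedge\gamma)$, since both sides are traceless and induce the same derivation.

Let $\mathcal H$ be the GNS space of one member of the family. It is an irreducible representation. We equip the trivial bundle with fibre $\mathcal H$ with the unitary connection $d+\gamma$. The vector states of a parallel section along a path satisfy the same differential equation as $\psi$. So each $\psi_x$ is the vector state of a unique line $L_x\subset\mathcal H$, and these lines form a smooth parallel subbundle $L$. Its curvature is $\psi(d\gamma+\gamma\wedge\gamma)=-\langle\psi(g_2),\tau_0\rangle$.
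\hB

We now show by induction on $e$ that $\int_{S^{e+2}}B_e(\psi)\in\Z$ for every family $\psi$ over $S^{e+2}$ which is localized at $P_e$. For $e=0$ this is Lemma \ref{line}. For $e\ge1$ we choose a smooth map $c:S^1\times S^{e+1}\to S^{e+2}$ of degree one which is constant near $\{0\}\times S^{e+1}$. By Proposition \ref{trans},
$$\int_{S^{e+2}}B_e(\psi)=\int_{S^1\times S^{e+1}}B_e(c^*\psi)=\pm\int_{S^{e+1}}B_{e-1}(Tc^*\psi)\in\Z\ .$$
The case $e=d$ is the first part of Theorem \ref{main}.
\hB

\section{Invertible states}

\subsection{Canceling a family}

Invertibility is a condition on single states. In this subsection we show that it allows us to cancel a whole family.

\begin{lem}\label{inverse}
Let $\psi$, $\omega$, $X$, $Z$ be as in Proposition \ref{pump}. Then there are a tensor power $\bar\omega$ of $\omega$, a family $\bar\psi$ over $X$, and a family $\Psi$ over $\R\times X$, such that
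\begin{enumerate}
\item $\Psi=\omega\otimes\bar\omega$ for $t\le0$ and near $\R\times Z$,
\item $\Psi=\psi\otimes\bar\psi$ for $t\ge1$.
\end{enumerate}
\end{lem}

\proof
We use a result of Madsen and Weiss \cite[Proposition A.1]{mw07}. Let $\cF$ be a sheaf of pointed sets on smooth manifolds, and let $|\cF|$ be the realization of the simplicial set of its sections over the affine simplices. Then the homotopy classes of maps $(X,Z)\to(|\cF|,*)$ correspond naturally to the concordance classes of sections over $X$, where sections and concordances are required to be trivial near $Z$.

We consider countably many copies of $\cA$, numbered by $l\ge1$. Let $\cF(X)$ consist of the collections of states on their tensor product which are locally of the following form: on the first $N$ copies, for some $N$, we have a family in the phase of $\omega^{\otimes N}$, and every other copy is in the state $\omega$. The base point is $\omega^{\otimes\infty}$, and $|\cF|$ is connected. We define a product $\phi\cdot\phi'$ by putting the $l$-th copy of $\phi$ in position $2l-1$ and the $l$-th copy of $\phi'$ in position $2l$.

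We claim that multiplication by the base point, from either side, induces the identity on homotopy groups. Over a sphere only finitely many copies are involved, and the multiplication is a permutation of finitely many copies. At each site this permutation is given by a unitary operator which fixes the product vector. Its principal logarithm has norm at most $\pi$ and annihilates that vector. These logarithms define an element of $\fD$ whose flow preserves the product state. This flow provides the required concordance.

It follows that the shear map $(\phi,\phi')\mapsto(\phi,\phi\cdot\phi')$ of $|\cF|\times|\cF|$ induces isomorphisms of all homotopy groups. It is therefore a pointed homotopy equivalence. In particular, there is a section $\phi'$, trivial near $Z$, such that $\psi\cdot\phi'$ is concordant to the base point relative to $Z$. Since $[0,1]\times X$ is compact, the concordance involves only finitely many copies. We let $\bar\psi$ be the restriction of $\psi\cdot\phi'$ to these copies, omitting the first.
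\hB

\subsection{The pump}\label{pumpproof}

Here we prove Proposition \ref{pump}. Let $\bar\cA$ be the algebra on which $\bar\psi$ is defined. We reparametrize $\Psi$ so that it depends on $t$ only for $t\in[\frac18,\frac38]$. We choose a smooth map $K$ to $\fD$, vanishing for $t$ outside a compact subinterval of $(0,\frac12)$, such that $\partial_t\Psi=\Psi\circ K_t$.

We build a spin system on $\Z^{d+1}$ by placing a copy $\cA_l\otimes\bar\cA_l$ of $\cA\otimes\bar\cA$ in each layer $\{x_{d+1}=l\}$. Let $\tilde\omega$ be the product of the states $\omega\otimes\bar\omega$. We define $\Sigma\psi$ in two steps.
\begin{enumerate}
\item For $t\in[0,\frac12]$ every pair $\cA_l\otimes\bar\cA_l$ is in the state $\Psi_{t,x}$.
\item For $t\in[\frac12,1]$ every pair $\cA_{l+1}\otimes\bar\cA_l$ is in the state $\Psi_{1-t,x}$.
\end{enumerate}
Near $t=\frac12$ both prescriptions give the product of the states $\psi_x$ and $\bar\psi_x$. On either half, the sum over all pairs of a connection of $\Psi$ is a connection on $\Z^{d+1}$. The states are gapped since they arise from $\tilde\omega$ by a flow. Thus $\Sigma\psi$ is a family in the phase of $\tilde\omega$. It equals $\tilde\omega$ near $(\{0\}\times X)\cup(S^1\times Z)$.

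We compute its transgression. The $t$-dependence is generated by the sum over all pairs of $K_t$ in the first step, and of $-K_{1-t}$ in the second. Let $D^+$ be the part of this sum with $l\ge0$, and let $D^-$ be the remainder.

In the first step the flow of $D^+$ creates $\psi_x\otimes\bar\psi_x$ on $\cA_l\otimes\bar\cA_l$ for all $l\ge0$. In the second step it returns $\cA_{l+1}\otimes\bar\cA_l$ to the state $\omega\otimes\bar\omega$ for all $l\ge0$. Therefore $T\Sigma\psi$ is the family $\psi$ on $\cA_0$, tensored with a constant product state.

A solution for $\psi$, placed in $\cA_0$, is a solution for $T\Sigma\psi$ localized at $P_d$. Hence $B_d(T\Sigma\psi)=B_d(\psi)$, and the assertion follows from Proposition \ref{trans}.
\hB

\subsection{Periods. Framed case}

We can now prove the second part of Theorem \ref{main}. We may assume that $X=Y$ is connected. After tensoring with a constant inverse of one member we may also assume that $\psi$ is in the phase of a product state.

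Since $Y$ is stably parallelizable, for large $N$ there is an open embedding
$$(0,1)^N\times Y\subset S^{N+d+2}\ .$$
We apply Proposition \ref{pump} $N$ times, starting with $Z=\emptyset$. The result is a family $\Sigma^N\psi$ of states on $\Z^{d+N}$ over $(S^1)^N\times Y$. It equals a fixed product state outside a compact subset of $(0,1)^N\times Y$. By Lemma \ref{class} it has a solution with compact support in $(0,1)^N\times Y$.

We extend the family to $S^{N+d+2}$ by the product state, and the solution by zero. If $\phi$ denotes the extended family, then the first part of the theorem gives
$$\int_YB_d(\psi)=\pm\int_{(S^1)^N\times Y}B_{d+N}(\Sigma^N\psi)=\pm\int_{S^{N+d+2}}B_{d+N}(\phi)\in\Z\ .$$

It remains to bound the denominators for a general connected $X$. The classes in $H_{d+2}(X,\Z)$ represented by stably parallelizable manifolds form the image of the stable Hurewicz map. In the Atiyah--Hirzebruch spectral sequence for reduced stable homotopy this image is the common kernel of successive differentials. They take values in subquotients of $\tilde H_{d+1-k}(X,\pi^s_k)$, $1\le k\le d$. So the image contains $N_dH_{d+2}(X,\Z)$.
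\hB

The same construction applies to the tautological family of states of $\C^2$ over $S^2$. It produces, for every $d$, an invertible family over $S^{d+2}$ with period $\pm1$ (compare \cite{wen23}). Thus $\Z$ cannot be replaced by a smaller group in Theorem \ref{main}.

\subsection{Hall conductances}

In this last subsection we apply the theorem to a single state with symmetry. Let $d=2r-2\ge2$. We assume that all $V_j$ are equal to a unitary representation $V$ of a compact Lie group $\Gamma$ with Lie algebra $\mathfrak g$, and that $\omega$ is an invariant gapped state. Let $Q:\mathfrak g\to\fD^\omega$ be the infinitesimal action.

By \cite{ks22} there are equivariant homogeneous polynomials $q_k:\mathfrak g\to C^\omega_{2k-2}$ of degree $k$ such that $q:=\sum_{k\ge1} q_k$ solves
$$Q+\partial q+\frac12[q,q]=0\ .$$
The generalized Hall conductance of $\omega$ is the invariant polynomial
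$$\sigma:=\frac1{2\pi i}\langle\omega(q_r),\tau_d\rangle\ .$$
For a principal $\Gamma$-bundle $M\to Y$ with connection $\vartheta$ and curvature $\Phi$ it defines the Chern--Weil form $\sigma(\Phi)$.

\begin{kor}
We have $\int_Y\sigma(\Phi)\in\Z$ if $Y=S^{d+2}$. If $\omega$ is invertible, then the same holds for every closed, oriented, stably parallelizable manifold $Y$ of dimension $d+2$.
\end{kor}

\proof
Let $E:=M\times_\Gamma V$. In $K^0(Y)$ we write $[E]=n-x$, where $n=\dim V$ and $x^k=0$ for some $k$. A sufficiently large multiple of $n^{k-1}+n^{k-2}x+\dots+x^{k-1}$ is represented by a hermitian bundle $E'$ which has a unit section $v$ and for which $E\otimes E'$ is trivial. We choose a unitary connection on $E'$ which makes $v$ parallel, and we denote its curvature by $\Phi'$.

We put the fibre $E_y\otimes E'_y$ at every site. Let $\psi_y$ be the tensor product of $\omega$ with the product state of $v(y)$. A unitary trivialization of $E\otimes E'$ turns $\psi$ into a family of states of a fixed spin system. Its members are invertible if $\omega$ is.

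Let $g_1$ be the connection induced by that of $E\otimes E'$. Let $\kappa$ be the $0$-chain whose entry at $j$ is the traceless part of $\Phi'$ acting at $j$. Then $R_2(g)=Q(\Phi)+\partial\kappa$. The forms $q_k(\Phi)$ and $\kappa$ preserve $\psi$, and they are covariantly closed by the Bianchi identity. Moreover $[\kappa,\kappa]=0$ and $[\kappa,q_k(\Phi)]=0$, since the entries involved act on different tensor factors.

Hence $g_1-\kappa+\sum_kq_k(\Phi)$ is a solution, and $B_d(\psi)=[\sigma(\Phi)]$. We now apply Theorem \ref{main}.
\hB

For $\Gamma=U(1)$ we write $[\sigma(\Phi)]=\nu\,c_1^r/r!$. Taking $Y=(S^2)^r$ we see that $\nu\in\Z$ for invertible states in every even dimension. For $d=2$ this is the quantization of the Hall conductance, which is known from \cite{ks20}; see \cite{hm15} for finite systems. For $\Gamma=SU(2)$ and $d=2$ we write $[\sigma(\Phi)]=\nu\,c_2$. Taking $Y=S^4$ we get $\nu\in\Z$ for every invariant gapped state, whether it is invertible or not.

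\begin{thebibliography}{99}

\bibitem{aks24} A.~Artymowicz, A.~Kapustin, and N.~Sopenko. Quantization of the higher Berry curvature and the higher Thouless pump. {\em Comm. Math. Phys.}, 405, 2024.

\bibitem{hastings06} M.~B. Hastings. Solving gapped Hamiltonians locally. {\em Phys. Rev. B}, 73:085115, 2006.

\bibitem{hm15} M.~B. Hastings and S.~Michalakis. Quantization of Hall conductance for interacting electrons on a torus. {\em Comm. Math. Phys.}, 334:433--471, 2015.

\bibitem{ks20} A.~Kapustin and N.~Sopenko. Hall conductance and the statistics of flux insertions in gapped interacting lattice systems. {\em J. Math. Phys.}, 61:101901, 2020.

\bibitem{ks22} A.~Kapustin and N.~Sopenko. Local Noether theorem for quantum lattice systems and topological invariants of gapped states. {\em J. Math. Phys.}, 63:091903, 2022.

\bibitem{ksp20} A.~Kapustin and L.~Spodyneiko. Higher-dimensional generalizations of Berry curvature. {\em Phys. Rev. B}, 101:235130, 2020.

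\bibitem{kitaev06} A.~Kitaev. Anyons in an exactly solved model and beyond. {\em Ann. Physics}, 321:2--111, 2006.

\bibitem{kitaev13} A.~Kitaev. On the classification of short-range entangled states. Lecture at the Simons Center, 2013.

\bibitem{kitaev19} A.~Kitaev. Differential forms on the space of statistical mechanical lattice models. Lecture at the University of Texas at Austin, 2019.

\bibitem{kubota25} Y.~Kubota. Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum. Preprint, 2025.

\bibitem{mw07} I.~Madsen and M.~Weiss. The stable moduli space of Riemann surfaces: Mumford's conjecture. {\em Ann. of Math.}, 165:843--941, 2007.

\bibitem{mkn17} T.~Matsuta, T.~Koma, and S.~Nakamura. Improving the Lieb--Robinson bound for long-range interactions. {\em Ann. Henri Poincar\'e}, 18:519--528, 2017.

\bibitem{wen23} X.~Wen, M.~Qi, A.~Beaudry, J.~Moreno, M.~J. Pflaum, D.~Spiegel, A.~Vishwanath, and M.~Hermele. Flow of higher Berry curvature and bulk-boundary correspondence in parametrized quantum systems. {\em Phys. Rev. B}, 108:125147, 2023.

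\end{thebibliography}
\end{document}
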